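\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\st}{\,:\,}
\renewcommand{\d}{\,\mathrm{d}}

\begin{document}

\title{Nonlinear Spectral Decompositions by Reflections in the Dual Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the spectral decomposition theorem of Bungert, Burger, Chambolle, and Novaga. By that theorem, the gradient flows of the one-dimensional total variation, of the total mass of the divergence, and of several other seminorms split every datum into eigenvectors. Moreover, every flow that does so has orthogonal increments and also solves a variational problem and an inverse scale space equation.

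Our proof rests on a reflection property of the dual unit ball, which in the main examples follows from a single truncation. No subdifferential has to be computed, so capacities, splines, and sum rules are not needed. The reflection property also turns out to be necessary. Finally, we recover the accompanying results on extinction profiles by expanding one square, and we show that in the spectral case the profile is a strong limit.
\end{abstract}

\section{Introduction}

Let $J$ be a convex, lower semicontinuous, and absolutely one-homogeneous functional on a Hilbert space. Its gradient flow
\begin{equation}\label{GF}\tag{GF}
\partial_tu(t)=-p(t),\qquad p(t)\in\partial J(u(t)),\qquad u(0)=f,
\end{equation}
writes the datum $f$, up to its component $\bar f$ in the null-space of $J$, as an integral of the subgradients $p(t)$. One says that the flow \emph{generates eigenvectors} if $p(t)\in\partial J(p(t))$ for all $t>0$. The integral is then a nonlinear counterpart of an eigenfunction expansion.

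This use of the flow was proposed by Gilboa for the total variation (cf.~\cite{G}) and was analyzed for polyhedral seminorms in \cite{BGMEC}. A related question is whether $u(t)$ minimizes $\frac12\norm{v-f}^2+tJ(v)$. The answer is positive for the total variation in one dimension and for the total mass of the divergence (cf.~\cite{SWBMW,BCNO}), and negative for the total variation on general graphs (cf.~\cite{KSS}). The theory in Hilbert spaces is due to Bungert, Burger, Chambolle, and Novaga \cite{BBCN}; see \cite{BB2,BK} for later accounts of the field.

The main result of \cite{BBCN}, which we call the spectral decomposition theorem, is spread over Sections~4 and~5 of that paper and has two halves. The first says that a flow which generates eigenvectors has orthogonal increments, solves the variational problem above, and yields a solution of the inverse scale space flow. The second says that eigenvectors are generated, for every datum, by the one-dimensional total variation, by the masses of divergence and rotation and their sum, by the $L^1$- and $L^\infty$-norms, and by a class of polyhedral seminorms. We prove both halves in full. We also prove the two theorems of \cite[Section~6]{BBCN} on extinction profiles. Apart from elementary convex analysis, we quote only the theorem of Brezis which provides the solution of \eqref{GF}.

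Most of the work in \cite{BBCN} lies in the second half, where the subgradients of minimal norm are determined for one functional after another. For the total variation they are derivatives of splines. For the divergence one needs the description of $\partial J(u)$ from \cite{BCNO}, which involves the polar decomposition of $\operatorname{div}u$ and $H^1$-capacity, followed by an approximation argument in the Euler--Lagrange equation. The sum of divergence and rotation requires a sum rule for subdifferentials.

We replace these steps by one observation. If a subgradient $p\in\partial J(u)$ is the midpoint of a chord of $K=\partial J(0)$, then both endpoints belong to $\partial J(u)$, whatever $u$ may be. Competitors for $p$ can therefore be built without looking at $u$, and suitable chords come from truncating a function at $\pm1$. That truncation lowers the Dirichlet energy is the classical contraction property of Beurling and Deny \cite{BD}. Cut-offs also enter the proof in \cite{BBCN}, and comparison with maxima and minima is used in \cite{BCNO} to identify the divergence flow with an obstacle problem. To our knowledge, the chord argument and the resulting necessary and sufficient condition are new.

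For the first half we start from the computation by which \cite{BBCN} relates the flow to the variational problem. That step was already short, and we claim no novelty for it. However, it discards a nonnegative term. Keeping this term gives the orthogonality relation and the inverse scale space flow at the same time, so the separate proposition on minimal subgradients used there can be dropped. The appeal to Bruck's convergence theorem \cite{Br} can be dropped as well.

Section~\ref{sec:basic} fixes the notation, and Section~\ref{sec:geo} contains the reflection argument. The two halves of the theorem are proved in Sections~\ref{sec:flow} and~\ref{sec:examples}. Section~\ref{sec:ext} deals with extinction profiles.

\section{One-homogeneous functionals and their eigenvectors}\label{sec:basic}

\subsection{Notation}

Let $\H$ be a real Hilbert space. Throughout, $J:\H\to[0,\infty]$ is convex and lower semicontinuous, with $J(0)=0$ and $J(cv)=|c|J(v)$ for $c\ne0$. Its \emph{dual ball}
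\[
K=\{q\in\H\st\ip qv\le J(v)\text{ for all }v\in\H\}
\]
is closed, convex, and symmetric. By standard duality (cf.~\cite{BC}),
\[
J(v)=\sup_{q\in K}\ip qv,\qquad \partial J(v)=\{q\in K\st\ip qv=J(v)\},
\]
and $K$ is the closure of any convex set whose support function is $J$. The null-space $\calN(J)=\{v\st J(v)=0\}$ equals $K^\perp$, so translations by its elements change neither $J$ nor $\partial J$. We write $\bar f$ for the orthogonal projection of $f$ onto $\calN(J)$.

By an \emph{eigenvector} we always mean an element $p$ with $p\in\partial J(p)$, that is, one with eigenvalue~$1$. The zero vector is allowed.

\subsection{Subgradients and eigenvectors}

For $q\in K$ and $v\in\H$ we consider the Bregman distance
\[
D(q,v)=J(v)-\ip qv\ge0,
\]
which vanishes exactly when $q\in\partial J(v)$.

\begin{lemma}\label{lem:basic}
Let $p,q\in K$ and $v\in\H$.
\begin{enumerate}
\item The set $\partial J(v)$ is closed and convex. If it contains the midpoint of two points of $K$, then it contains both points.
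\item The set $\{x\in\H\st q\in\partial J(x)\}$ is a closed convex cone, and the graph of $\partial J$ is strongly closed.
\item The point $p$ is an eigenvector if and only if $\ip p{p-x}\ge0$ for all $x\in K$, that is, if and only if $p$ is the point of $K$ nearest to $2p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two items hold because $D$ is nonnegative, lower semicontinuous, affine in its first argument, and sublinear in its second. The inequality in the third item, which is the criterion used in \cite{BBCN}, restates $J(p)=\ip pp$. Written as $\ip{2p-p}{x-p}\le0$, it characterizes $p$ as the projection of $2p$ onto $K$.
\end{proof}

\section{A geometric condition for eigenvectors}\label{sec:geo}

The following condition asks for a point of small norm whose reflection in $p$ stays in the set.

\begin{definition}[Reflection property]
A convex set $K\subset\H$ has the \emph{reflection property} if for all $p,q\in K$ there is $z$ with
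\begin{equation}\label{R}\tag{R}
z\in K,\qquad 2p-z\in K,\qquad \norm z\le\norm{2p-q}.
\end{equation}
\end{definition}

\begin{thm}\label{thm:reflection}
If the dual ball $K$ has the reflection property, then the element of minimal norm in any nonempty $\partial J(u)$ is an eigenvector.
\end{thm}

\begin{proof}
Let $p$ be this element, let $q\in K$, and take $z$ as in \eqref{R}. Since $p$ is the midpoint of $z$ and $2p-z$, we have $z\in\partial J(u)$. Therefore
\[
\norm{2p-p}=\norm p\le\norm z\le\norm{2p-q}.
\]
So $p$ is the point of $K$ nearest to $2p$, and Lemma~\ref{lem:basic} applies.
\end{proof}

The main source of the reflection property is the truncation $\theta(a)=\max(-1,\min(1,a))$.

\begin{prop}[Truncation]\label{prop:trunc}
Let $V$ be a vector space of real functions on some set, and let $B:V\to\H$ be linear. Assume that $\theta\circ v\in V$ and $\norm{B(\theta\circ v)}\le\norm{Bv}$ for all $v\in V$. Then the dual ball of
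\[
J(u)=\sup\{\ip{Bv}u\st v\in V,\ |v|\le1\}
\]
has the reflection property.
\end{prop}

\begin{proof}
The dual ball $K$ is the closure of $K_0=\{Bv\st v\in V,\ |v|\le1\}$. Let $p=Bv$ and $q=Bw$ with $|v|,|w|\le1$, and put
\[
y=\theta\circ(2v-w).
\]
At each point, $y$ lies between $v$ and $2v-w$, and so $2v-y$ lies between $v$ and $w$. Hence $|y|\le1$ and $|2v-y|\le1$. Since $\norm{By}\le\norm{B(2v-w)}$, the point $z=By$ satisfies \eqref{R}.

General $p,q\in K$ are limits of points $p_n,q_n\in K_0$. The corresponding $z_n$ are bounded. Any weak cluster point satisfies \eqref{R}, because $K$ is weakly closed and the norm is weakly lower semicontinuous.
\end{proof}

\section{Spectral decompositions}\label{sec:flow}

\subsection{The gradient flow}

We use the following form of \cite[Theorems~3.1 and~3.2]{B}, which holds for all proper, convex, and lower semicontinuous functionals.

\begin{thm}[Brezis]\label{thm:brezis}
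For $f\in\overline{\dom J}$ there is a unique continuous $u:[0,\infty)\to\H$, locally absolutely continuous on $(0,\infty)$, which satisfies \eqref{GF} almost everywhere. At every $t>0$ it has a right derivative $-p(t)$, and $p(t)$ is the element of minimal norm in $\partial J(u(t))$. The map $p$ is right-continuous, $\norm{p(\cdot)}$ is nonincreasing, and for $0<s\le t$
\begin{equation}\label{eq:energy}
u(s)=u(t)+\int_s^tp(\sigma)\d\sigma,\qquad J(u(s))=J(u(t))+\int_s^t\norm{p(\sigma)}^2\d\sigma.
\end{equation}
\end{thm}

All data are taken in $\overline{\dom J}$, and integrals with an endpoint at $0$ or $\infty$ are understood as limits in norm. Note that the mean
\begin{equation}\label{eq:mean}
q(t):=\frac{f-u(t)}t=\lim_{s\searrow0}\frac1{t-s}\int_s^tp(\sigma)\d\sigma
\end{equation}
belongs to every closed convex set which contains $p(\sigma)$ for all $0<\sigma<t$.

\subsection{Orthogonality, variational problem, and inverse scale space flow}

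The variational problem with parameter $t>0$ is
\begin{equation}\label{VP}\tag{VP}
\min_{v\in\H}\ \tfrac12\norm{v-f}^2+tJ(v).
\end{equation}
Its unique solution is characterized by $(f-v)/t\in\partial J(v)$. The inverse scale space flow is
\begin{equation}\label{ISS}\tag{ISS}
\partial_\tau r(\tau)=f-w(\tau),\qquad r(\tau)\in\partial J(w(\tau)),\qquad r(0)=0,\quad w(0)=\bar f,
\end{equation}
where $\partial_\tau r$ is the weak derivative.

\begin{thm}[Spectral decomposition]\label{thm:main}
Assume that the flow \eqref{GF} with datum $f$ generates eigenvectors. Then the following statements hold.
\begin{enumerate}
\item For $0<s\le t$ we have $p(s)\in\partial J(u(t))\cap\partial J(p(t))$.
\item For $0<s'\le s\le t$ we have $\ip{p(t)}{p(s)-p(s')}=0$. In particular, the increments of $p$ over non-overlapping intervals are orthogonal.
\item For every $t>0$, the solution of \eqref{VP} is $u(t)$.
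\item As $t\to\infty$ we have $u(t)\to\bar f$ strongly, that is, $f-\bar f=\int_0^\infty p(t)\d t$.
\item With $t=1/\tau$, the functions $w(\tau)=u(t)+tp(t)$ and $r(\tau)=q(t)$ solve \eqref{ISS}, and the initial values are attained as strong limits.
\end{enumerate}
Conversely, let $f=\int_0^\infty\tilde p(t)\d t$, where $\tilde p$ is locally integrable and $\tilde p(s)\in\partial J(\tilde p(t))$ for $0<s\le t$. Then $t\mapsto\int_t^\infty\tilde p(\sigma)\d\sigma$ solves \eqref{GF}, with the eigenvectors $\tilde p(t)$ as subgradients.
\end{thm}

\begin{proof}
Ad 1.: By assumption $\norm{p(\sigma)}^2=J(p(\sigma))$. Pair the first identity in \eqref{eq:energy} with $p(s)$ and subtract it from the second. This gives
\begin{equation}\label{eq:key}
0=D\big(p(s),u(t)\big)+\int_s^tD\big(p(s),p(\sigma)\big)\d\sigma,\qquad t\ge s.
\end{equation}
Both terms are nonnegative, so both vanish. The integrand $\norm{p(\sigma)}^2-\ip{p(s)}{p(\sigma)}$ is right-continuous, hence it is zero for every $\sigma\ge s$.

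Ad 2.: By 1., the product $\ip{p(t)}{p(s)}=J(p(t))=\norm{p(t)}^2$ does not depend on $s\in(0,t]$.

Ad 3.: By 1.\ and \eqref{eq:mean},
\begin{equation}\label{eq:q}
q(t)\in\partial J(u(t))\cap\partial J(p(t)),
\end{equation}
and the first of these inclusions is the optimality condition for \eqref{VP}.

Ad 4.: By 1., we have $\ip{u(s)-u(t)}{u(t)}=(t-s)J(u(t))\ge0$ for $0<s\le t$. Hence
\[
\norm{u(s)-u(t)}^2\le\norm{u(s)}^2-\norm{u(t)}^2,
\]
so $\norm{u(t)}$ is nonincreasing and $u(t)$ has a strong limit $u_\infty$. The same identity shows that $(t-1)J(u(t))$ stays bounded as $t\to\infty$, whence $u_\infty\in\calN(J)$. Since $f-u(t)\in tK\subset\calN(J)^\perp$, we obtain $u_\infty=\bar f$.

Ad 5.: The inclusion $r(\tau)\in\partial J(w(\tau))$ follows from \eqref{eq:q} and the cone property in Lemma~\ref{lem:basic}. The function $r(\tau)=\tau(f-u(1/\tau))$ is locally Lipschitz, its derivative is $f-u(t)-tp(t)$, and it tends to $0$ as $\tau\searrow0$. Finally, 2.\ gives $\frac t2\norm{p(t)}^2=\ip{u(t/2)-u(t)}{p(t)}$. By 4.\ this implies $t\norm{p(t)}\le2\norm{u(t/2)-u(t)}\to0$ as $t\to\infty$, and so $w(\tau)\to\bar f$.

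For the converse, the closed convex cone $\{x\st\tilde p(t)\in\partial J(x)\}$ contains $\tilde p(\sigma)$ for all $\sigma\ge t$. Hence it contains $\int_t^\infty\tilde p(\sigma)\d\sigma$.
\end{proof}

\begin{rem}
The vanishing of the first term in \eqref{eq:key} and the passage to the mean $q(t)$ are taken from \cite{BBCN}, and the proof of the converse is theirs in geometric form. The Cauchy estimate in 4.\ is modeled on the one in \cite{Br}.
\end{rem}

\subsection{A necessary and sufficient condition}

Theorem~\ref{thm:main} concerns a single datum. The reflection property says precisely that it applies to all data. The examples below use only the sufficiency.

\begin{cor}\label{cor:equiv}
The following statements are equivalent.
\begin{enumerate}
\item The dual ball $K$ has the reflection property.
\item Every subgradient of minimal norm is an eigenvector.
\item For every datum, \eqref{GF} generates eigenvectors.
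\item For every datum and every $t>0$, the solutions of \eqref{GF} and \eqref{VP} coincide.
\end{enumerate}
\end{cor}

\begin{proof}
Each of the first three statements implies the next, by Theorems~\ref{thm:reflection}, \ref{thm:brezis}, and~\ref{thm:main}. Assume the fourth, and let $a,b\in K$. Let $f$ be the projection of $2a$ onto the subspace $\H_0=\overline{\dom J}$. Every subdifferential of $J$ is invariant under translations by $\H_0^\perp$. Hence $f/2\in K=\partial J(0)$, and \eqref{VP} at $t=2$ gives $u(2)=0$. It follows that
\[
z:=u(1)=\int_1^2p(\sigma)\d\sigma\in K.
\]
At $t=1$, \eqref{VP} gives $f-z\in\partial J(z)$, and so $2a-z\in\partial J(z)\subset K$. In particular $\ip bz\le\ip{2a-z}z$, which implies $\norm z\le\norm{2a-b}$.
\end{proof}

\section{Examples of spectral decompositions}\label{sec:examples}

We now go through the functionals of \cite[Section~5]{BBCN}. In this section $\Omega\subset\R^n$ is any open set, bounded or not.

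\subsection{Total variation, divergence, and rotation flows}

On $\H=L^2(\Omega,\R^n)$ let
\[
J_{\rm div}(u)=\sup\Big\{-\int_\Omega u\cdot\nabla v\d x\st v\in C_c^\infty(\Omega),\ |v|\le1\Big\}.
\]
This is the total mass of $\operatorname{div}u$, and for $n=1$ it is the total variation. For $n=2$ we define $J_{\rm rot}$ in the same way, with $\nabla^\perp=(\partial_2,-\partial_1)$ in place of $-\nabla$. We let $\Pi$ be the orthogonal projection onto the closure of the divergence-free fields in $C_c^\infty(\Omega,\R^2)$.

\begin{thm}[Divergence and rotation flows]
For every datum, the flow of $J_{\rm div}$ in any dimension $n\ge1$ generates eigenvectors. For $n=2$, so do the flows of $J_{\rm rot}$ and $J_{\rm div}+J_{\rm rot}$. In the last case, $(1-\Pi)p(t)$ and $\Pi p(t)$ are eigenvectors of $J_{\rm div}$ and $J_{\rm rot}$, respectively.
\end{thm}

\begin{proof}
Let $V$ be the space of Lipschitz functions with compact support in $\Omega$. By mollification, the suprema do not change if $C_c^\infty(\Omega)$ is replaced by $V$. Since $|\nabla(\theta\circ v)|\le|\nabla v|$ almost everywhere, Proposition~\ref{prop:trunc} applies to $B=-\nabla$ and to $B=\nabla^\perp$. For the sum we regard $V\times V$ as a space of functions on two copies of $\Omega$ and set $B(v_1,v_2)=-\nabla v_1+\nabla^\perp v_2$. Integration by parts shows that the two summands are orthogonal. Thus $\norm{B(v_1,v_2)}^2=\norm{\nabla v_1}^2+\norm{\nabla v_2}^2$, and the proposition applies again. By Corollary~\ref{cor:equiv}, all three flows generate eigenvectors.

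For the last assertion, note that the dual balls satisfy $K_{\rm div}\subset\ker\Pi$ and $K_{\rm rot}\subset\operatorname{ran}\Pi$. Their sum is therefore closed, so it is the dual ball of $J_{\rm div}+J_{\rm rot}$. Write an eigenvector as $p=p_1+p_2$ with $p_1\in K_{\rm div}$ and $p_2=\Pi p\in K_{\rm rot}$. For $x\in K_{\rm div}$ we get $\ip{p_1}{p_1-x}=\ip p{p-(x+p_2)}\ge0$. Hence $p_1$ is an eigenvector of $J_{\rm div}$, and $p_2$ is treated in the same way.
\end{proof}

\subsection{$L^1$- and $L^\infty$-flows}

\begin{thm}[$L^1$- and $L^\infty$-flows]
On $\H=L^2(\Omega)$, the flows of $\norm\cdot_{L^1}$ and $\norm\cdot_{L^\infty}$ generate eigenvectors for every datum.
\end{thm}

\begin{proof}
For the $L^1$-norm we use Proposition~\ref{prop:trunc}, with $V$ the square-integrable functions and $Bv=v$.

For the $L^\infty$-norm we have $K=\{q\in L^2(\Omega)\st\norm q_{L^1}\le1\}$. Given $p,q\in K$, let $\hat q(x)$ be the point nearest to $q(x)$ in the interval with endpoints $0$ and $2p(x)$, and put $y=2p-\hat q$. Then $|\hat q|\le|q|$ and $|y|\le|2p-q|$. If $\norm y_{L^1}\le1$, then $z=y$ satisfies \eqref{R}. Otherwise $z=y/\norm y_{L^1}$ does, because it lies between $0$ and $2p$ pointwise and hence $\norm{2p-z}_{L^1}=2\norm p_{L^1}-1\le1$.
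\end{proof}

\subsection{Polyhedral flows}

Condition (MINSUB) from \cite{BGMEC} requires that, for every $u$ with $\partial J(u)\neq\emptyset$, the element $p$ of minimal norm in $\partial J(u)$ satisfies $\ip p{p-q}=0$ for all $q\in\partial J(u)$. Since this hypothesis already concerns minimal subgradients, we verify the second statement of Corollary~\ref{cor:equiv} directly. The argument covers faces $\partial J(u)$ of every dimension.

\begin{thm}[Polyhedral flows]
Let $K\subset\R^n$ be a polyhedron satisfying {\rm(MINSUB)}. Then the flow generates eigenvectors for every datum. Moreover, $p(t)$ takes finitely many values and vanishes for large~$t$.
\end{thm}

\begin{proof}
Since $K$ is symmetric, $K=\operatorname{conv}E+L$ with a finite set $E$ and a subspace $L$. Let $p$ have minimal norm in $\partial J(u)$. Then $u\perp L$ because $J(u)<\infty$, and $p\perp L$ by minimality. The affine functions
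\[
h\mapsto\ip{e-p}{u+hp},\qquad e\in E,
\]
are nonpositive at $h=0$. If $p$ is not an eigenvector, at least one of them has positive slope. Let $h\ge0$ be the first point at which a function of positive slope vanishes, say the one belonging to $e$. Then $p,e\in\partial J(u+hp)$. Moreover, $p$ has minimal norm in this set. This is clear for $h=0$, and for $h>0$ every $q\in\partial J(u+hp)$ satisfies $h\ip{q-p}p=\ip{p-q}u\ge0$. Now (MINSUB) at $u+hp$ says that the slope $\ip{e-p}p$ is zero, a contradiction.

As $K$ has finitely many faces, $p(t)$ takes finitely many values. We saw in the proof of Theorem~\ref{thm:main} that $tp(t)\to0$, so $p(t)$ eventually vanishes.
\end{proof}

\begin{rem}
The model case in \cite{BGMEC} is $J(u)=\norm{Au}_1$ with a diagonally dominant matrix $AA^T=(a_{ij})$. It falls directly under Proposition~\ref{prop:trunc} with $B=A^T$. Indeed, $\theta$ is odd and $1$-Lipschitz, so it increases no term of
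\[
\norm{A^Tv}^2=\sum_{i<j}|a_{ij}|\big(v_i+\operatorname{sgn}(a_{ij})v_j\big)^2+\sum_i\Big(a_{ii}-\sum_{j\ne i}|a_{ij}|\Big)v_i^2.
\]
\end{rem}

\section{Extinction profiles}\label{sec:ext}

We return to a general $J$ and assume that the extinction time $T=\inf\{t>0\st u(t)=\bar f\}$ is positive and finite. For $0<t<T$ put
\[
m(t)=\frac{u(t)-\bar f}{T-t}=\frac1{T-t}\int_t^Tp(\sigma)\d\sigma,\qquad\text{and let}\quad\lambda=\lim_{t\nearrow T}\norm{p(t)}.
\]
Limit points of $m(t)$ as $t\nearrow T$ are called extinction profiles. For the total variation they were studied in \cite{ACDM}.

\subsection{The general case}

The proofs in \cite{BBCN,BB1} differentiate an energy of the rescaled solution and deduce that $\norm{p(t)-m(t)}^2/(T-t)$ is integrable near $T$. We obtain a pointwise bound without any differentiation.

\begin{thm}[Extinction profiles]\label{thm:ext}
For $0<t<T$ we have
\begin{equation}\label{eq:ext}
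\norm{p(t)-m(t)}^2\le\norm{p(t)}^2-\lambda^2.
\end{equation}
If $m(t_n)\to p^*$ strongly for some $t_n\nearrow T$, then $p^*$ is an eigenvector of norm $\lambda$. If the Poincar\'e inequality $\norm{u(t)-\bar f}\le CJ(u(t))$ holds for $0<t<T$, then $\lambda\ge1/C$, so that $p^*\ne0$.
\end{thm}

\begin{proof}
Being a mean of subgradients, $m(t)$ lies in $K$, and so $\norm{m(t)}^2\le J(m(t))$. Furthermore $p(t)\in\partial J(u(t))=\partial J(m(t))$, and \eqref{eq:energy} gives
\[
\ip{p(t)}{m(t)}=J(m(t))=\frac1{T-t}\int_t^T\norm{p(\sigma)}^2\d\sigma\ge\lambda^2.
\]
Expanding the square, we find $\norm{p(t)-m(t)}^2\le\norm{p(t)}^2-J(m(t))$, and \eqref{eq:ext} follows.

If $m(t_n)\to p^*$, then $p(t_n)\to p^*$ by \eqref{eq:ext}. Hence $\norm{p^*}=\lambda$, and $p^*\in\partial J(p^*)$ because the graph of $\partial J$ is closed. The Poincar\'e inequality gives $0<\norm{m(t)}\le C\ip{p(t)}{m(t)}$, so $\norm{p(t)}\ge1/C$ for all $t<T$.
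\end{proof}

\subsection{The spectral case}

For flows that generate eigenvectors, \cite{BBCN} describes the weak limit points of $m(t)$ and uses an estimate of double integrals to show that they are nonzero under the Poincar\'e inequality. This estimate is not needed, because orthogonality forces strong convergence. We write
\[
\norm f_*=\sup\{\ip fv/J(v)\st v\in\calN(J)^\perp,\ 0<J(v)<\infty\}.
\]

\begin{thm}[Profiles of spectral decompositions]
Assume in addition that the flow generates eigenvectors. Then, as $t\nearrow T$, both $p(t)$ and $m(t)$ converge strongly to an eigenvector $p^*$, which is nonzero under the Poincar\'e inequality of Theorem~\ref{thm:ext}. Moreover, $p(s)\in\partial J(p^*)$ for $0<s<T$, and $T=\norm f_*$. If $p^*\ne0$, then also $T=\ip f{p^*}/J(p^*)$.
\end{thm}

\begin{proof}
By 2.\ in Theorem~\ref{thm:main}, we have $\norm{p(s)-p(t)}^2=\norm{p(s)}^2-\norm{p(t)}^2$ for $s\le t$. So $p(t)$ has a strong limit $p^*$ as $t\nearrow T$. By \eqref{eq:ext} also $m(t)\to p^*$, and Theorem~\ref{thm:ext} applies.

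Letting $t\nearrow T$ in $p(s)\in\partial J(p(t))$ gives $p(s)\in\partial J(p^*)$. By \eqref{eq:mean} it follows that $(f-\bar f)/T\in\partial J(p^*)$. Since $p^*\perp\bar f$, this yields $\ip f{p^*}=TJ(p^*)$, where $J(p^*)=\norm{p^*}^2$. Finally, $u(t)$ solves \eqref{VP}. Hence $u(t)=\bar f$ if and only if $(f-\bar f)/t\in\partial J(\bar f)=K$, that is, if and only if $\norm f_*\le t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACDM} F.~Andreu, V.~Caselles, J.~I. D\'iaz, and J.~M. Maz\'on. Some qualitative properties for the total variation flow. \emph{J. Funct. Anal.}, 188:516--547, 2002.

\bibitem{BC} H.~H. Bauschke and P.~L. Combettes. \emph{Convex Analysis and Monotone Operator Theory in Hilbert Spaces}. Springer, 2011.

\bibitem{BD} A.~Beurling and J.~Deny. Dirichlet spaces. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 45:208--215, 1959.

\bibitem{B} H.~Brezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.

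\bibitem{BCNO} A.~Briani, A.~Chambolle, M.~Novaga, and G.~Orlandi. On the gradient flow of a one-homogeneous functional. \emph{Confluentes Math.}, 3:617--635, 2011. arXiv:1109.6765.

\bibitem{Br} R.~E. Bruck. Asymptotic convergence of nonlinear contraction semigroups in Hilbert space. \emph{J. Funct. Anal.}, 18:15--26, 1975.

\bibitem{BB1} L.~Bungert and M.~Burger. Asymptotic profiles of nonlinear homogeneous evolution equations of gradient flow type. \emph{J. Evol. Equ.}, 20:1061--1092, 2020. arXiv:1906.09856.

\bibitem{BB2} L.~Bungert and M.~Burger. Gradient flows and nonlinear power methods for the computation of nonlinear eigenfunctions. arXiv:2105.08405, 2021.

\bibitem{BBCN} L.~Bungert, M.~Burger, A.~Chambolle, and M.~Novaga. Nonlinear spectral decompositions by gradient flows of one-homogeneous functionals. \emph{Anal. PDE}, 14:823--860, 2021. arXiv:1901.06979.

\bibitem{BK} L.~Bungert and Y.~Korolev. Introduction to nonlinear spectral analysis. Lecture notes, arXiv:2506.08754, 2025.

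\bibitem{BGMEC} M.~Burger, G.~Gilboa, M.~Moeller, L.~Eckardt, and D.~Cremers. Spectral decompositions using one-homogeneous functionals. \emph{SIAM J. Imaging Sci.}, 9:1374--1408, 2016.

\bibitem{G} G.~Gilboa. A total variation spectral framework for scale and texture analysis. \emph{SIAM J. Imaging Sci.}, 7:1937--1961, 2014.

\bibitem{KSS} C.~Kirisits, O.~Scherzer, and E.~Setterqvist. Invariant $\varphi$-minimal sets and total variation denoising on graphs. \emph{SIAM J. Imaging Sci.}, 12, 2019. arXiv:1807.10514.

\bibitem{SWBMW} G.~Steidl, J.~Weickert, T.~Brox, P.~Mr\'azek, and M.~Welk. On the equivalence of soft wavelet shrinkage, total variation diffusion, total variation regularization, and SIDEs. \emph{SIAM J. Numer. Anal.}, 42:686--713, 2004.

\end{thebibliography}

\end{document}
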